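\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Wiener's theorem and spectral synthesis]{Wiener's Tauberian theorem and spectral synthesis for tempered ultradistributions}
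\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the closed translation invariant subspaces of Gelfand-Shilov spaces with quasianalytic decay. We describe all of them on the line. In arbitrary dimension we describe the singly generated ones when the Fourier transforms are entire, and also for the test functions of the Fourier hyperfunctions, where the answer involves asymptotic paths in the zero variety. Wiener's Tauberian theorem holds if the dimension is one, if the decay is non-quasianalytic, or if the Fourier transforms are entire, and under a regularity condition we show that it fails in every other case. We give applications to translation-modulation invariant Banach spaces and their convolutors.
\end{abstract}

\maketitle

\section{Introduction}

Wiener's Tauberian theorem \cite{Wiener} states that the translates of $k\in L^1$ span a dense subspace when $\widehat k$ has no zeros. In the theory of mean periodic functions, Schwartz \cite{Schwartz} and Malgrange \cite{Malgrange} went further and recovered invariant subspaces from the zeros of Fourier transforms. In weighted spaces such results depend on the size of the weight. Wiener's theorem remains valid in non-quasianalytic Beurling algebras \cite{Beurling,Domar}, but it breaks down for quasianalytic weights, already on the line \cite{Korenblum,Nyman,Vretblad}. This article treats these questions for the Gelfand-Shilov spaces $\cS=\cS^{[M]}_{[A]}(\R^d)$. Our starting point is the work of Neyt \cite{Neyt}, who determined the tempered ultradistributions $f$ for which $f*\varphi$ lies in a given translation-modulation invariant Banach space (TMIB) \cite{DPPV} for \emph{all} $\varphi\in\cS$. We ask what a \emph{single} test function $k$ can detect. This amounts to describing $\tau(k)$, the closed linear span in $\cS$ of the translates of $k$.

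Section \ref{sec:prelim} fixes the notation. Throughout, $M$ satisfies $(M.1)$ and $(M.2)'$, the sequence $A$ that governs the decay satisfies $(M.1)$ and $(M.2)$, and $\cS\neq\{0\}$. We write
\[ a_p=A_p/A_{p-1},\qquad h_n=\sum_{p=1}^n 1/a_p, \]
and call $A$ \emph{quasianalytic} if $h_n\to\infty$. The set $\Sigma$ of frequencies $\zeta$ for which $e^{i\zeta\cdot x}$ has the growth allowed in $\cS'$ is either $\R^d$ or $\C^d$. We say that \emph{Wiener's theorem holds in $\cS$} if $\tau(k)=\cS$ for every $k\in\cS$ such that $\widehat k$ has no zeros in $\Sigma$. Our first main result is the following.

\begin{theorem}\label{t:Wiener}
Wiener's theorem holds in $\cS^{[M]}_{[A]}(\R^d)$ if $d=1$, if $A$ is non-quasianalytic, or if $\Sigma=\C^d$. It fails in all remaining cases in which
\begin{equation}\label{eq:regular}
a_p/p \text{ is non-decreasing}\qquad\text{and}\qquad h_n=o(h_{2^n}).
\end{equation}
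\end{theorem}

Condition \eqref{eq:regular} holds for $A_p=p!$ and for all of Denjoy's quasianalytic sequences, $a_p=p\log p\,\log\log p\cdots\log_n p$. Among the classical spaces with $A_p=p!^s$, of Beurling or Roumieu type, Wiener's theorem therefore fails exactly for $\cS^{\{M\}}_{\{p!\}}(\R^d)$ with $d\geq2$. For $M_p=p!$ this is the test function space of the Fourier hyperfunctions.

Sections \ref{sec:estimates}--\ref{sec:hyper} are devoted to our second main result, which describes the invariant subspaces themselves and supplies the correct form of Wiener's theorem in this exceptional case. Let $P$ be an analytic hypersurface in a tube $|\im\zeta|<r$, with regular part $P_{\reg}$. We say that $P$ \emph{reaches the real space} if there is a continuous path $\gamma:[0,\infty)\to P_{\reg}$ with $\im\gamma(t)\to0$ as $t\to\infty$. The path is allowed to escape to infinity.

\begin{theorem}\label{t:main}
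Let $k,\varphi\in\cS$ with $k\neq0$.
\begin{itemize}
\item[$(a)$] Let $\Sigma=\C^d$. Then $\varphi\in\tau(k)$ if and only if $\widehat\varphi/\widehat k$ is entire.
\item[$(b)$] Let $d=1$, let $A$ be quasianalytic, and let $I\neq\{0\}$ be any closed translation invariant subspace of $\cS$. Then $\varphi\in I$ if and only if $\widehat\varphi$ vanishes at the common zeros in $\Sigma$ of the Fourier transforms of the elements of $I$, counted with multiplicity.
\item[$(c)$] Let $\cS=\cS^{\{M\}}_{\{p!\}}(\R^d)$. Then $\varphi\in\tau(k)$ if and only if the polar set of $\widehat\varphi/\widehat k$ does not reach the real space. Moreover, $\tau(k)=\cS$ if and only if the zero set of $\widehat k$ does not reach the real space.
\end{itemize}
\end{theorem}

In particular, $\tau(k)$ is determined in every dimension for all classical spaces with $A_p=p!^s$, $s\leq1$.

The closest earlier results are the following. On the line, Borichev \cite{Borichev} obtained a Tauberian theorem for quasianalytic Beurling-type algebras by means of asymptotically holomorphic functions, and Gilbert \cite{Gilbert} described the closed ideals of certain convolution algebras with entire Fourier transforms. Localization of ideals in weighted algebras of entire functions is studied in \cite{KT,Metzger1,Metzger2}. For regular concave or convex weights, parts $(a)$ and $(b)$ overlap with this literature. Their point is that no such regularity is required: in $(b)$ the weight may oscillate between sublinear and superlinear growth. Wiener-type theorems for ultradistributions and Fourier hyperfunctions were given by Pilipovi\'c and Stankovi\'c \cite{PS1,PS2}. For differential operators, Kaneko \cite{Kaneko} found that complex zeros approaching $\R^d$ produce solutions of infra-exponential growth, so the reason for the failure of Wiener's theorem when $A_p=p!$ is already visible in his work. For general kernels the proximity of the zeros to $\R^d$ is no longer the criterion, see Remark \ref{r:examples}. The related problem of surjectivity is treated in \cite{Langenbruch,Okada}.

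All parts of Theorem \ref{t:main} rest on one idea. We never estimate $1/\widehat k$. Instead we show that the product of any two derivatives of $\widehat k$ is dominated by $\widehat k$ in a weak sense. If $k*u=0$ and $\widehat\varphi$ has the required zeros, this leads to
\[ (x^\alpha k)*(x^\beta k)*\varphi*u=0,\qquad \alpha,\beta\in\N^d, \]
and quasianalyticity then gives $\varphi*u=0$. Multiplication by $x$ is used in a similar way in the proof of Titchmarsh's theorem by Mikusi\'nski and Ryll-Nardzewski.

In Section \ref{sec:Wiener} we prove Theorem \ref{t:Wiener}. We do not know whether \eqref{eq:regular} can be omitted there. Finally, in Section \ref{sec:TMIB} we characterize the test functions whose translates are total in a given TMIB on the line when $A$ is quasianalytic, and we prove a Tauberian theorem for the convolutor spaces of \cite{Neyt}.

\section{Preliminaries}\label{sec:prelim}

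We collect the required facts on weight sequences and Gelfand-Shilov spaces, and reduce our problems to convolution equations for continuous functions. The letter $C$ denotes constants that may change from line to line.

\subsection{Weight sequences}

A \emph{weight sequence} is a positive sequence $M=(M_p)_{p\in\N}$ with $M_0=1$ and $M_p^{1/p}\to\infty$. We use Komatsu's conditions \cite{Komatsu}, in which $C_0,H\geq1$ are constants:
\begin{description}
\item[$(M.1)$] $M_p^2\leq M_{p-1}M_{p+1}$;
\item[$(M.2)'$] $M_{p+1}\leq C_0H^pM_p$;
\item[$(M.2)$] $M_{p+q}\leq C_0H^{p+q}M_pM_q$.
\end{description}
The associated function is $\omega_M(t)=\sup_p\log(t^p/M_p)$. It is continuous, non-negative and non-decreasing, and we extend it radially to $\R^d$. We put $\omega=\omega_A$. Then
\begin{equation}\label{eq:omega}
\begin{gathered}
\log t=o(\omega(t)),\qquad \omega(x+y)\leq\omega(2x)+\omega(2y),\\
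2\omega(t)\leq\omega(Ht)+\log C_0,
\end{gathered}
\end{equation}
the last inequality by \cite[Proposition 3.6]{Komatsu}. The sequence $A$ is quasianalytic if and only if $\int_1^\infty\omega(t)t^{-2}dt=\infty$ \cite[Lemma 4.1]{Komatsu}.

\subsection{Gelfand-Shilov spaces and convolution}

Assertions are made for the Beurling case, with the changes for the Roumieu case in parentheses. The space $\cS=\cS^{[M]}_{[A]}(\R^d)$ stands for $\cS^{(M)}_{(A)}$ (for $\cS^{\{M\}}_{\{A\}}$). It consists of the smooth functions with
\[ \sup_{\alpha\in\N^d,\,x\in\R^d}\frac{|\varphi^{(\alpha)}(x)|e^{\omega(x/\ell)}}{\ell^{|\alpha|}M_{|\alpha|}}<\infty \]
for every $\ell>0$ (for some $\ell>0$), and carries the projective (inductive) limit topology. It is a reflexive convolution algebra, see \cite[Section 4]{Neyt}. It is stable under translation, reflection, conjugation, differentiation, and multiplication by polynomials and by the functions $e_\xi(x)=e^{i\xi\cdot x}$, $\xi\in\R^d$. We write
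\[ \widehat f(\zeta)=\int_{\R^d} f(x)e^{-i\zeta\cdot x}dx,\qquad k_\alpha(x)=x^\alpha k(x). \]

Let $\cK$ be the space of continuous functions that are $O(e^{-\omega(qx)})$ for every $q>0$ (for some $q>0$). Let $\cG$ be the space of continuous functions that are $O(e^{\omega(qx)})$ for some $q>0$ (for every $q>0$). By \eqref{eq:omega},
\[ \cK*\cK\subseteq\cK,\qquad \cK\cdot\cG\subseteq\cK,\qquad \cK*\cG\subseteq\cG, \]
and Fubini's theorem applies to iterated convolutions with one factor in $\cG$ and the others in $\cK$. For $f\in\cS'$ and $\varphi,\chi\in\cS$, the function $f*\varphi(x)=\langle f,\varphi(x-\cdot)\rangle$ belongs to $\cG$, and $(f*\varphi)*\chi=f*(\varphi*\chi)$ by \cite[Lemma 4.1]{Neyt}.

We set $\Sigma=\{\zeta\in\C^d: e_\zeta\in\cG\}$. Thus $\Sigma=\C^d$ if $\liminf_{t\to\infty}\omega(t)/t$ is positive (is infinite), and $\Sigma=\R^d$ otherwise. For $\varphi\in\cK$ and $\zeta\in\Sigma$ we have
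\begin{equation}\label{eq:exp}
\big(\varphi*(x^\alpha e_\zeta)\big)(t)=(-i\partial_\zeta)^\alpha\big(\widehat\varphi(\zeta)e^{i\zeta\cdot t}\big).
\end{equation}

Given $u\in\cG$ and finitely many $g\in\cK$, it follows from \eqref{eq:omega} that there is $q>0$ such that $w=\omega(q\,\cdot)$ satisfies
\begin{equation}\label{eq:adapted}
|u(x)|\leq Ce^{w(x)},\qquad |g(x)|\leq Ce^{-30w(30x)}.
\end{equation}
For those $g$ that lie in $\cS$ we require the same bound for the derivatives of order at most $d+1$. We then call $w$ \emph{adapted} to these functions.

For a closed translation invariant subspace $I$ of $\cS$ we put
\[ I^\circ=\{u\in\cG: k*u=0\text{ for all }k\in I\}. \]
This space is translation invariant, and $\tau(k)^\circ=\{u\in\cG:k*u=0\}$.

\begin{lemma}\label{l:duality}
A function $\varphi\in\cS$ belongs to $I$ if and only if $\varphi*u=0$ for all $u\in I^\circ$. Moreover, $I=\cS$ if and only if $I^\circ=\{0\}$.
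\end{lemma}

\begin{proof}
For every non-zero $v\in\cG$ there is $\chi\in\cS$ with $\chi*v\neq0$. Indeed, if $\chi_0\in\cS\setminus\{0\}$ and $(e_\xi\chi_0)*v=0$ for all $\xi\in\R^d$, then $\chi_0\,v(t-\cdot)=0$ for all $t$, so $v=0$. Hence the second assertion follows from the first.

Let $\varphi\notin I$. The Hahn-Banach theorem gives $f\in\cS'$ with $f*k=0$ for all $k\in I$ and $f*\varphi\neq0$. Choose $\chi\in\cS$ with $\chi*(f*\varphi)\neq0$. Then $u=f*\chi$ lies in $I^\circ$ and $\varphi*u\neq0$. The converse is trivial.
\end{proof}

\begin{lemma}\label{l:moments}
Let $A$ be quasianalytic and $k\in\cK\setminus\{0\}$.
\begin{itemize}
\item[$(i)$] $\widehat k$ has no real zero of infinite order.
\item[$(ii)$] If $u\in\cG$ and $k_\alpha*k_\beta*u=0$ for all $\alpha,\beta\in\N^d$, then $u=0$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ We have $|k|\leq Ce^{-2\omega(q\cdot)}$ for some $q>0$, so $|\partial^\alpha\widehat k|\leq Cq^{-|\alpha|}A_{|\alpha|}$ on $\R^d$. Now apply the Denjoy-Carleman theorem on lines.

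$(ii)$ Suppose that $v\in\cG$ and $k_\alpha*v=0$ for all $\alpha$. For each $t$, all moments of $k\,v(t-\cdot)\in\cK$ vanish, so this function is zero by $(i)$. Hence $v=0$. We apply this first to $v=k_\beta*u$ and then to $v=u$.
\end{proof}

\section{Two estimates for products of derivatives}\label{sec:estimates}

We prove a complex and a real version of the principle that a function dominates the product of two of its derivatives. Neither involves a lower bound for the function.

\begin{lemma}\label{l:Harnack}
Let $K$ and $F$ be holomorphic near the closed ball $B\subset\C^d$ with center $\zeta$ and radius $r$. Then
\[ |\partial^\alpha K(\zeta)\,\partial^\beta K(\zeta)\,F(\zeta)|\leq C\sup_B|K|\,\sup_B|KF|, \]
where $C$ depends only on $\alpha$, $\beta$, $r$ and $d$.
\end{lemma}

\begin{proof}
We may assume that $\sup_B|K|=1$. Let $h\leq0$ be the Poisson integral of the restriction of $\log|K|$ to $\partial B$. By subharmonicity and Harnack's inequality, $\log|K|\leq h\leq h(\zeta)/2$ on a concentric ball whose radius depends only on $r$ and $d$. Cauchy's estimates give $|\partial^\alpha K(\zeta)\partial^\beta K(\zeta)|\leq Ce^{h(\zeta)}$. On the other hand, averaging $\log|F|=\log|KF|-\log|K|$ over $\partial B$ gives $|F(\zeta)|\leq e^{-h(\zeta)}\sup_B|KF|$.
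\end{proof}

The real version rests on a higher order Glaeser inequality of the kind found in \cite{CJS,GG}. We include a proof of the form that we need.

\begin{lemma}\label{l:Glaeser}
For every $m\geq1$ there are $N$ and $C$ with the following property. If $K\in C^\infty(\R)$ and $\|K^{(n)}\|_\infty\leq1$ for $0\leq n\leq N$, then there is a function $g\geq1$, whose integral over each interval of length one is at most $C$, such that
\[ |K^{(j)}K^{(l)}|\leq g^{2m}|K|\quad\text{almost everywhere},\qquad 0\leq j,l\leq m. \]
\end{lemma}

\begin{proof}
Choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)^m\geq1/2$, and an integer $n>1/\varepsilon$. Let $f$ be smooth and real-valued with $|f'|,|f^{(n+1)}|\leq1$, and let $J$ be an interval of length one. We claim that
\begin{equation}\label{eq:Glaeser}
\int_{J\cap\{f'\neq0\}}|f'|\,|f|^{\varepsilon-1}\leq C.
\end{equation}
For $s=1/2,1/4,\dots$ put $J_s=J\cap\{s<|f'|\leq2s\}$. Divide $J$ into at most $Cs^{-1/n}$ intervals of length at most $(s/4)^{1/n}$. On each of them $f'$ is within $s/4$ of a polynomial $Q$ of degree less than $n$, and the set $\{|Q|>s/2\}$ has at most $2n$ components. Hence $J_s$ is covered by at most $Cs^{-1/n}$ intervals $J'$ on which $f'\neq0$. The set $f(J'\cap J_s)$ has measure at most $2s$, so
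\[ \int_{J'\cap J_s}|f'|\,|f|^{\varepsilon-1}=\int_{f(J'\cap J_s)}|y|^{\varepsilon-1}dy\leq 2s^\varepsilon/\varepsilon. \]
As $\sum_s s^{\varepsilon-1/n}<\infty$, this proves \eqref{eq:Glaeser}.

Take $N=n+m$ and apply \eqref{eq:Glaeser} to the real and imaginary parts of $K^{(i)}$, $0\leq i<m$. Let $g$ be one plus the sum of the resulting $2m$ integrands, each extended by zero. Then $|K^{(i+1)}|\leq g|K^{(i)}|^{1-\varepsilon}$ almost everywhere. Iterating, and using $|K|\leq1$, we obtain $|K^{(j)}|\leq g^m|K|^{1/2}$ for $j\leq m$.
\end{proof}

\section{Spaces with entire Fourier transforms}\label{sec:entire}

In this section we prove Theorem \ref{t:main}$(a)$. Since $\omega$ need not be convex, estimates for a Fourier transform yield the desired decay only along a sequence of radii. The next lemma, which holds for either value of $\Sigma$, shows that this is enough.

\begin{lemma}\label{l:truncation}
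Let $k\in\cK$ and $u\in\cG$ satisfy $k*u=0$, and let $w$ be adapted to them. Let $\psi\in L^1$ be such that $(k*\psi)e^w\in L^1$ and
\[ \liminf_{R\to\infty}e^{w(R)}\int_{|x|>R/2}|\psi(x)|dx=0. \]
Then $\int(k*\psi)(x)u(-x)dx=0$.
\end{lemma}

\begin{proof}
Put $\psi_R=\psi\one_{\{|x|\leq R/2\}}$. Fubini's theorem gives $\int(k*\psi_R)(x)u(-x)dx=0$. For $|x|>R$ we have $|k*\psi_R(x)|\leq C\|\psi\|_1e^{-2w(x)}$. Therefore
\[ \int|k*(\psi-\psi_R)|e^w\leq e^{w(R)}\|k\|_1\|\psi-\psi_R\|_1+\int_{|x|>R}\big(|k*\psi|e^w+Ce^{-w}\big), \]
and the right-hand side tends to zero along a sequence.
\end{proof}

\begin{lemma}\label{l:radii}
Let $\Sigma=\C^d$ and let $w$ be adapted to finitely many $g\in\cS$. There are $\eta_0\in(0,1]$, $C>0$, and arbitrarily large $R$ such that $\eta=w(R)/R$ satisfies $\eta\geq\eta_0$ and
\begin{gather}
w(t)\geq\eta t/2,\qquad t\geq R,\label{eq:radii1}\\
|\widehat g(\zeta)|\leq Ce^{w(R)}(1+|\zeta|)^{-d-1},\qquad|\im\zeta|\leq21\eta.\label{eq:radii2}
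\end{gather}
\end{lemma}

\begin{proof}
As $\liminf w(t)/t>0$, for every large $R_0$ we can choose $R\geq R_0$ with $w(R)/R\leq2\inf_{t\geq R_0}w(t)/t$. This gives $\eta_0$ and \eqref{eq:radii1}. Distinguishing between $|x|\leq R/21$ and $|x|>R/21$, we find $21\eta|x|\leq w(R)+2w(30x)$. Now \eqref{eq:radii2} follows from \eqref{eq:adapted} and integration by parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}$(a)$]
Suppose that $\widehat\varphi/\widehat k$ is not entire. Then there is an irreducible hypersurface along which $\widehat k$ vanishes to some order $m$ and $\widehat\varphi$ to a lower order. By \eqref{eq:exp} there are a point $\zeta$ on it and $|\alpha|<m$ with
\begin{equation}\label{eq:separate}
k*(x^\alpha e_\zeta)=0,\qquad \big(\varphi*(x^\alpha e_\zeta)\big)(0)\neq0.
\end{equation}
Hence $\varphi\notin\tau(k)$.

Suppose now that $\widehat\varphi/\widehat k$ is entire, and let $u\in\tau(k)^\circ$. Fix $\alpha,\beta$, put $\varphi_1=k_\alpha*k_\beta*\varphi$, and let $w$ be adapted to $u,k,\varphi,\varphi_1$. Consider the entire function
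\[ \Psi=\widehat\varphi_1/\widehat k=i^{|\alpha+\beta|}\,\partial^\alpha\widehat k\;\partial^\beta\widehat k\;\widehat\varphi/\widehat k. \]
For $R$ as in Lemma \ref{l:radii}, Lemma \ref{l:Harnack} on balls of radius $\eta_0$ gives
\[ |\Psi(\zeta)|\leq Ce^{2w(R)}(1+|\zeta|)^{-d-1},\qquad|\im\zeta|\leq20\eta, \]
with $C$ independent of $R$. Shifting the contour, we see that the inverse Fourier transform $\psi$ of $\Psi$ satisfies $|\psi(x)|\leq Ce^{2w(R)-20\eta|x|}$. Thus $\psi\in L^1$, $\varphi_1=k*\psi$, and
\[ \int_{|x|>R/2}|\psi|\leq Ce^{2w(R)-5w(R)}\int_{\R^d}e^{-10\eta_0|x|}dx\leq Ce^{-3w(R)}. \]
Lemma \ref{l:truncation} yields $\varphi_1*u(0)=0$. The same applies to every translate of $u$, so $k_\alpha*k_\beta*(\varphi*u)=0$. Since $\Sigma=\C^d$ forces $A$ to be quasianalytic, Lemma \ref{l:moments} gives $\varphi*u=0$. By Lemma \ref{l:duality}, $\varphi\in\tau(k)$.
\end{proof}

We obtain the analog of Malgrange's approximation theorem.

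\begin{corollary}\label{c:Malgrange}
Let $\Sigma=\C^d$ and $k\in\cS\setminus\{0\}$. The exponential polynomial solutions of $f*k=0$ are dense in the space of all its solutions in $\cS'$.
\end{corollary}

\begin{proof}
By reflexivity, every continuous functional on $\cS'$ has the form $f\mapsto f*\varphi(0)$ with $\varphi\in\cS$. If it annihilates the exponential polynomial solutions, then \eqref{eq:separate} is impossible. So $\varphi\in\tau(k)$, and the functional annihilates all solutions.
\end{proof}

\section{Spectral synthesis on the line}\label{sec:line}

We now prove Theorem \ref{t:main}$(b)$. Throughout this section $d=1$ and $A$ is quasianalytic. For $\lambda\in\Sigma$, let $m_I(\lambda)$ be the least order of vanishing at $\lambda$ of the functions $\widehat k$, $k\in I$. It is finite by Lemma \ref{l:moments}$(i)$ if $\Sigma=\R$, and by analyticity if $\Sigma=\C$.

The condition in the theorem is clearly necessary. Assume then that $\widehat\varphi$ vanishes to order at least $m_I(\lambda)$ at each $\lambda\in\Sigma$. Fix $k\in I\setminus\{0\}$ and $u\in I^\circ$. By Lemmas \ref{l:duality} and \ref{l:moments} it suffices to show that
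\begin{equation}\label{eq:goal}
k_j*k_l*\varphi*u=0,\qquad j,l\in\N.
\end{equation}

\subsection{The case $\Sigma=\C$}

We use a variant of the Carleman transform of $u$. For $g\in I$ put
\[ b_g=g*(u\one_{[0,\infty)})=-g*(u\one_{(-\infty,0)}). \]
Using the first expression for $x\leq0$ and the second for $x\geq0$, we get $|b_g(x)|\leq C\int_{|t|\geq|x|}|g|e^w$ for any $w$ adapted to $u$ and $g$. So $b_g$ decays faster than every exponential. Since $g*b_k=k*b_g$, the meromorphic function $U=\widehat b_k/\widehat k$ equals $\widehat b_g/\widehat g$ for every non-zero $g\in I$. Its pole at $\lambda$ therefore has order at most $m_I(\lambda)$, and $\widehat\varphi\,U$ is entire.

\begin{proof}[Proof of \eqref{eq:goal} for $\Sigma=\C$]
Let $w$ be adapted to $u,k,\varphi$, and take $R$ and $\eta$ as in Lemma \ref{l:radii}. Let $U^+_R$ and $U^-_R$ be the Fourier transforms of $u\one_{[0,R]}$ and $u\one_{[-R,0]}$. We consider the entire functions
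\[ F_R^\pm=\widehat k^{(j)}\,\widehat k^{(l)}\,\widehat\varphi\,(U_R^\pm\mp U). \]
We have $\widehat k\,(U_R^+-U)=-\widehat r$, where
\[ r=b_k-k*(u\one_{[0,R]})=k*(u\one_{(R,\infty)})=-k*(u\one_{(-\infty,R]}). \]
The first expression shows that $\widehat r$ is bounded in horizontal strips. By Lemma \ref{l:Harnack}, $F_R^+=O(|\zeta|^{-2})$ in each such strip.

The third expression and \eqref{eq:adapted} give $|r(x)|\leq Ce^{w(R)}$ for $x\geq R/2$. If $x\leq R/2$ and $y>R$, then $y\leq2(y-x)$, so that by \eqref{eq:radii1}
\[ |k(x-y)u(y)|\leq Ce^{-29w(30(y-x))}\leq Ce^{-22\eta(y-x)}. \]
The second expression thus gives $|r(x)|\leq Ce^{-22\eta(R-x)}$ for $x\leq R/2$. For $19\eta\leq s\leq21\eta$ and $\xi\in\R$ we obtain
\[ |\widehat r(\xi-is)|\leq\int|r(x)|e^{-sx}dx\leq Ce^{w(R)-sR/2}+Ce^{-sR}\leq Ce^{-8w(R)}, \]
with $C$ independent of $R$. By Lemma \ref{l:Harnack} and \eqref{eq:radii2},
\[ |F_R^+(\zeta)|\leq Ce^{-6w(R)}(1+|\zeta|)^{-2},\qquad\im\zeta=-20\eta. \]
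Cauchy's theorem now shows that $\int_\R F^+_R\to0$ along the radii of Lemma \ref{l:radii}. Since $\widehat k\,(U_R^-+U)$ is the Fourier transform of $-k*(u\one_{(-\infty,-R)})$, the reflected argument on the line $\im\zeta=20\eta$ gives $\int_\R F_R^-\to0$. Finally,
\[ \int_\R(F_R^++F_R^-)=2\pi(-i)^{j+l}\,\big(k_j*k_l*\varphi*(u\one_{[-R,R]})\big)(0). \]
Hence \eqref{eq:goal} holds at the origin. Translating $u$, we see that it holds everywhere.
\end{proof}

\subsection{The case $\Sigma=\R$}

Here $\widehat k$ need not be analytic, and $u$ may still grow faster than every exponential along a sequence. The next result transfers the problem to Schwartz's tempered distributions.

\begin{proposition}\label{p:tempered}
Let $\Sigma=\R$, $k\in\cS$, $u\in\cG$, and $k*u=0$. For all $j,l\in\N$, the function $v=k_j*k_l*u$ is a tempered distribution. More precisely, with $m=\max(j,l,1)$,
\begin{equation}\label{eq:tempered}
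\Big|\int v\chi\Big|\leq C(1+|n|)^{2m}\|\chi\|_{C^2},\qquad n\in\Z,\ \chi\in C_c^\infty(n-1,n+1).
\end{equation}
\end{proposition}

\begin{proof}
Let $w$ be adapted to $u,k,k_j,k_l$. We first choose a sequence of pairs $(R,\sigma)$ with $R\to\infty$ and $\sigma\to0^+$ such that
\begin{equation}\label{eq:scales}
\sigma t\leq8(1+w(t))\quad(0\leq t\leq R),\qquad R\sup_{[0,R]}|u|\leq Ce^{\sigma R/4}.
\end{equation}
Here and below the constants do not depend on the pair. If $\liminf w(t)/t=0$, there are arbitrarily large $R$ at which $(1+w(t))/t$ attains its minimum over $(0,R]$, and we take $\sigma=8(1+w(R))/R$. Otherwise we are in the Roumieu case with $0<\liminf\omega(t)/t<\infty$. The first inequality then holds for all $t$ once $\sigma$ is small. Since $u=O(e^{\omega(q\cdot)})$ for every $q>0$, for each $\sigma>0$ the second one holds with $C=1$ for some arbitrarily large $R$.

Put $\widetilde u=e^{-\sigma x}u\one_{[0,R]}$ and $v_R=e^{-\sigma x}v\one_{[0,R/4]}$, and let $\widetilde g=e^{-\sigma x}g\one_{[-R,R]}$ for $g=k,k_j,k_l$. We claim that
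\begin{equation}\label{eq:L1}
\|\widetilde k_j*\widetilde k_l*\widetilde u-v_R\|_1\leq C,\qquad\|\widetilde k*\widetilde u\|_1\leq C.
\end{equation}
The value at $x$ of the first function is
\[ e^{-\sigma x}\iint k_j(y_1)k_l(y_2)u(x-y)(\one_1-\one_2)\,dy_1dy_2. \]
Here $y=y_1+y_2$ and $s=\max(|y_1|,|y_2|)$, while $\one_1$ is the indicator of the conditions $s\leq R$ and $0\leq x-y\leq R$, and $\one_2$ is that of $0\leq x\leq R/4$. Fix $y_1,y_2$. For $x>R/4$ only $\one_1$ contributes, and we use the second inequality in \eqref{eq:scales}. For $x\leq R/4$ the indicators can differ only if $|x|\leq2s$. If they differ at some $x<0$, then also $s\leq R$, so that $-\sigma x\leq16(1+w(s))$. Consequently,
\[ \int e^{-\sigma x}|u(x-y)|\,|\one_1-\one_2|\,dx\leq C+Cse^{16w(s)+w(4s)}. \]
This is integrable against $|k_j(y_1)k_l(y_2)|\leq Ce^{-30w(30s)}$, which proves the first bound in \eqref{eq:L1}. The same computation with the single kernel $k$ gives the second, because $k*u=0$.

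Let $K$ be the Fourier transform of $\widetilde k$. By \eqref{eq:scales} we have $|\widetilde k|\leq Ce^{-w}$, so each derivative of $K$ is bounded on $\R$ independently of the pair. The Fourier transform of $\widetilde k_j$ is $i^jK^{(j)}$. Lemma \ref{l:Glaeser} and \eqref{eq:L1} therefore give, almost everywhere on $\R$,
\[ |\widehat v_R|\leq C+\big|K^{(j)}K^{(l)}\widehat{\widetilde u}\big|\leq C+Cg^{2m}\big|K\widehat{\widetilde u}\big|\leq Cg^{2m}. \]
So the integrals of $|\widehat v_R|^{1/(2m)}$ over intervals of length one are uniformly bounded. This function is subharmonic in the lower half-plane, and bounded and continuous in its closure. It is thus majorized by its Poisson integral, whence
\[ |\widehat v_R(\xi-i/n)|\leq Cn^{2m},\qquad\xi\in\R,\ n\geq1. \]
Let $n\geq1$, $\chi\in C_c^\infty(n-1,n+1)$, and $R>4(n+1)$. By Parseval's formula,
\[ \Big|\int v\chi\Big|=\Big|\int\big(v_Re^{-x/n}\big)\big(\chi e^{(\sigma+1/n)x}\big)\Big|\leq Cn^{2m}e^{\sigma(n+1)}\|\chi\|_{C^2}. \]
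Letting $\sigma\to0$ along our sequence gives \eqref{eq:tempered} for $n\geq1$. The case $n\leq-1$ follows by reflection, and $n=0$ is trivial.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} for $\Sigma=\R$]
Let $v=k_j*k_l*u$. A partition of unity and \eqref{eq:tempered} show that, for $g\in\cS$, the integral $g*v$ agrees with the convolution in the sense of tempered distributions. Hence $\widehat g\,\widehat v=0$ for all $g\in I$. Given $\lambda\in\R$, choose $g\in I$ such that $\widehat g$ has order exactly $m_I(\lambda)$ at $\lambda$. Then $\widehat\varphi/\widehat g$ is smooth near $\lambda$, so $\widehat\varphi\,\widehat v=0$ near $\lambda$. It follows that $\varphi*v=0$.
\end{proof}

This proves Theorem \ref{t:main}$(b)$. Its dual form is the analog of Schwartz's theorem.

\begin{corollary}
Let $A$ be quasianalytic. Every closed translation invariant subspace $Y$ of $\cS^{\prime[M]}_{[A]}(\R)$ is the closed linear span of the functions $x^je_\lambda$, $j\in\N$, $\lambda\in\Sigma$, that it contains.
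\end{corollary}

\begin{proof}
Put $I=\{k\in\cS:f*k=0\text{ for all }f\in Y\}$. By reflexivity, $Y$ consists of all $f\in\cS'$ with $f*I=\{0\}$. By \eqref{eq:exp}, $x^je_\lambda\in Y$ for $j<m_I(\lambda)$, where $m_I=\infty$ if $I=\{0\}$. If the functional $f\mapsto f*\varphi(0)$ annihilates these functions, then $\varphi\in I$ by Theorem \ref{t:main}$(b)$, or by Lemma \ref{l:moments}$(i)$ if $I=\{0\}$. So it annihilates $Y$.
\end{proof}

\section{Fourier hyperfunctions}\label{sec:hyper}

In this section $\cS=\cS^{\{M\}}_{\{p!\}}(\R^d)$, and we prove Theorem \ref{t:main}$(c)$. Now $\cK$ consists of the exponentially decreasing continuous functions, and $\cG$ of those that are $O(e^{\varepsilon|x|})$ for every $\varepsilon>0$.

Put $T_r=\{\zeta\in\C^d:|\im\zeta|<r\}$. Let $\cH_r$ be the Banach space of holomorphic functions $F$ on $T_r$ with $\sup_{T_r}(1+|\zeta|)^{d+1}|F(\zeta)|<\infty$. Each $\widehat\varphi$, $\varphi\in\cS$, belongs to some $\cH_r$. The inverse Fourier transform of $F\in\cH_r$ is bounded by $C\|F\|_{\cH_r}e^{-r|x|}$, and we write $F(D)$ for convolution with it. Then $(FG)(D)=F(D)G(D)$ on $\cG$.

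\subsection{Division and factorization}

\begin{lemma}\label{l:division}
Let $K,\Phi\in\cH_r$ with $K\neq0$, and suppose that $\Phi/K$ is holomorphic on $T_r$. If $u\in\cG$ and $K(D)u=0$, then $\Phi(D)u=0$. In particular, $K(D)$ is injective on $\cG$ if $K$ has no zeros in $T_r$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:Harnack}, $\Psi=\partial^\alpha K\,\partial^\beta K\,\Phi/K$ belongs to $\cH_{r/2}$. Hence
\[ (\partial^\alpha K)(D)\,(\partial^\beta K)(D)\,\Phi(D)u=\Psi(D)K(D)u=0, \]
and Lemma \ref{l:moments} applies. For the last assertion take $\Phi(\zeta)=e^{-t\zeta\cdot\zeta}$ and let $t\to0^+$.
\end{proof}

Next we solve the second Cousin problem with uniform bounds, by the $\partial\bar\partial$-method of Lelong and Skoda, see \cite{Skoda}.

\begin{lemma}\label{l:factor}
Let $K\in\cH_r\setminus\{0\}$. There are $\delta\in(0,r/4]$ and a bounded family $(F_\Delta)$ in $\cH_\delta$, indexed by the divisors $\Delta$ on $T_r$ with $0\leq\Delta\leq\dv K$, such that $\dv F_\Delta=\Delta$ on $T_\delta$ and no sequence in the family tends to $0$ locally uniformly.
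\end{lemma}

\begin{proof}
We may assume that $|K|\leq1$. No constant below depends on $\Delta$. For $\zeta\in T_{r/2}$ let $m(\zeta)$ be the mean of the non-negative superharmonic function $-\log|K|$ over $B(\zeta,r/4)$. Its mean over $B(\zeta,r/2)$ is at most $m(\zeta)$, so $m(\zeta')\leq4^dm(\zeta)$ if $|\zeta-\zeta'|\leq r/4$. Hence $m(\zeta)\leq Ce^{C|\zeta|}$.

As $T_r$ is convex, there is a holomorphic function $G$ on $T_r$ with divisor $\Delta$. Let $\rho\geq0$ be a radial mollifier on $\C^d$, supported in $B(0,r/4)$ and positive near $0$. On $T_{r/2}$ put $\phi=\rho*\log|G|$ and $\theta=i\partial\bar\partial\phi$. Since
\[ 0\leq\theta\leq i\partial\bar\partial(\rho*\log|K|), \]
the coefficients of $\theta$ are bounded by $Ce^{C|\zeta|}$. Poincar\'e's homotopy formula gives a smooth real $1$-form $\vartheta$ with $d\vartheta=\theta$ and a bound of the same kind. Its $(0,1)$-part is $\bar\partial$-closed. By H\"ormander's $L^2$-estimate \cite[Theorem 4.4.2]{Hormander}, with a multiple of $|\zeta|$ as weight, that part equals $\bar\partial\beta$ for a smooth function $\beta$ with
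\begin{equation}\label{eq:L2}
\int_{T_{r/2}}|\beta|^2e^{-C|\zeta|}\leq C.
\end{equation}
The function $v=2\im\beta$ satisfies $i\partial\bar\partial v=\theta$. So $v$ is plurisubharmonic, and $\phi-v=\re h$ with $h$ holomorphic on $T_{r/2}$. Put $G_\Delta=Ge^{-h}$. From $\log|G|\leq\phi$, \eqref{eq:L2}, and the sub-mean value inequality we get
\[ \log|G_\Delta|\leq v\leq Ce^{C|\zeta|}\ \text{ on }T_{3r/8},\qquad \rho*\log|G_\Delta|=v\ \text{ on }T_{r/4}. \]
If a sequence of the $G_\Delta$ tended to $0$ uniformly near the origin, the corresponding functions $v$ would thus tend to $-\infty$ uniformly near the origin. This contradicts \eqref{eq:L2}.

Finally, put $F_\Delta(\zeta)=G_\Delta(\zeta)\exp(-b\sum_j\cosh(b\zeta_j))$ and $\delta=\min(r/4,1/b)$. On $T_\delta$ we have $\re\cosh(b\zeta_j)\geq\frac12\cosh(b\re\zeta_j)$. So for large $b$ this family is bounded in $\cH_\delta$.
\end{proof}

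The two lemmas allow us to pass from a solution of a convolution equation to a solution that belongs to a single irreducible component of the zero set.

\begin{lemma}\label{l:component}
Let $K\in\cH_r\setminus\{0\}$ and suppose that $K(D)$ is not injective on $\cG$. There are an irreducible component $W$ of the zero set of $K$ in $T_r$, a number $\delta\in(0,r/4]$, and $K_*\in\cH_\delta$ with zero set $W\cap T_\delta$, such that $K_*(D)$ is not injective on $\cG$.
\end{lemma}

\begin{proof}
Let $u\in\cG\setminus\{0\}$ with $K(D)u=0$. Write $\dv K=\sum_{i\geq1}m_iW_i$ as a finite or locally finite sum over the irreducible components. Let $F_n$, $n\geq0$, be the function of Lemma \ref{l:factor} for the divisor $\sum_{i>n}m_iW_i$. By Lemma \ref{l:division}, $F_0(D)u=0$.

Suppose that $F_n(D)u=0$ for all $n$. A subsequence of $(F_n)$ converges locally uniformly to some $F\in\cH_\delta\setminus\{0\}$, which has no zeros by Hurwitz's theorem. Dominated convergence gives $F(D)u=0$, contradicting Lemma \ref{l:division}.

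So there is a least $n\geq1$ with $u_*=F_n(D)u\neq0$. Put $W=W_n$ and $K_*=F_{m_nW_n}$. As $K_*F_n/F_{n-1}$ is holomorphic on $T_\delta$ and $F_{n-1}(D)u=0$, Lemma \ref{l:division} gives $K_*(D)u_*=0$.
\end{proof}

\subsection{The path criterion}

\begin{proposition}\label{p:path}
Let $K,\Phi\in\cH_r$ with $K\neq0$, and let $P\subset T_r$ be the polar set of $\Phi/K$. There is $u\in\cG$ with $K(D)u=0$ and $\Phi(D)u\neq0$ if and only if $P$ reaches the real space.
\end{proposition}

\begin{proof}
Suppose that such a $u$ exists. Lemma \ref{l:factor} provides $K_0\in\cH_{r_0}$ whose divisor is the polar divisor of $\Phi/K$ on $T_{r_0}$. Since $K_0\Phi/K$ is holomorphic there, $K_0(D)$ annihilates $\Phi(D)u\neq0$. We apply Lemma \ref{l:component} repeatedly, starting from $K_0$. This gives $r_j\searrow0$ and irreducible hypersurfaces $W_j$ of $T_{r_j}$ with
\[ P\supseteq W_0\supseteq W_1\supseteq\cdots. \]
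Each $W_j$ is an irreducible component of $P\cap T_{r_j}$, so $W_j\cap P_{\reg}$ is non-empty and path connected. Choose a point $\zeta_j$ in this set, and join $\zeta_j$ to $\zeta_{j+1}$ within it. The concatenation of these paths shows that $P$ reaches the real space.

Conversely, let $\gamma$ be a path in $P_{\reg}$ with $\im\gamma(t)\to0$. Put $r_j=2^{-j}r$ for $j\geq1$. Let $P_j$ be the connected component of $P_{\reg}\cap T_{r_j}$ that contains $\gamma(t)$ for all large $t$. Then $P_{j+1}$ is a non-empty open subset of the connected complex manifold $P_j$. Let $m$ be the multiplicity of $K$ along $P_1$; that of $\Phi$ is smaller. In the Banach space of continuous functions $u$ for which $ue^{-r_j|x|}$ vanishes at infinity, let $X_j$ be the closed linear span of
\[ \{x^\alpha e_\zeta:\ |\alpha|<m,\ \zeta\in P_j\}. \]
The map $\zeta\mapsto x^\alpha e_\zeta$ is holomorphic from $P_j$ to $X_j$. By the identity theorem, a continuous functional on $X_j$ that vanishes on $X_{j+1}$ is zero. Thus the continuous inclusions $X_{j+1}\to X_j$ have dense range. The abstract Mittag-Leffler theorem shows that $X=\bigcap_jX_j$ is dense in $X_1$.

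Clearly $X\subseteq\cG$. The functionals $u\mapsto K(D)u(t)$, $t\in\R^d$, and $u\mapsto\Phi(D)u(0)$ are continuous on $X_1$. Formula \eqref{eq:exp} remains valid for these kernels and $\zeta\in T_r$. It shows that the former functionals vanish on $X_1$, while the latter does not. So some $u\in X$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}$(c)$]
The first assertion follows from Lemma \ref{l:duality} and Proposition \ref{p:path} with $K=\widehat k$ and $\Phi=\widehat\varphi$. For the second we take $\Phi(\zeta)=e^{-\zeta\cdot\zeta}$ instead, and note that $\Phi(D)$ is injective by Lemma \ref{l:division}.
\end{proof}

\begin{remark}\label{r:examples}
Define $k,g\in\cS^{\{p!\}}_{\{p!\}}(\R^2)$ by
\[ \widehat k(\zeta)=\big(i\zeta_2-e^{-\zeta_1^2}\big)e^{-\zeta\cdot\zeta},\qquad\widehat g(\zeta)=\big(\sin^2\zeta_1+e^{-\zeta_1^2}\big)e^{-\zeta\cdot\zeta}. \]
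Neither transform has a real zero, and both have zeros in every tube. The path $\gamma(t)=(t,-ie^{-t^2})$ shows that $\tau(k)\neq\cS$. The zero set of $\widehat g$ is a discrete union of parallel complex lines $\zeta_1=\lambda$ with $\lambda\notin\R$, so $\tau(g)=\cS$.
\end{remark}

\section{Wiener's theorem}\label{sec:Wiener}

We now prove Theorem \ref{t:Wiener}.

\subsection{The cases in which the theorem holds}

Theorem \ref{t:main} covers the case $\Sigma=\C^d$, and the case $d=1$ with $A$ quasianalytic. The non-quasianalytic case is classical for subadditive weights, and Lemma \ref{l:truncation} removes that restriction.

\begin{proposition}
Let $A$ be non-quasianalytic. If $k\in\cS$ and $\widehat k$ has no real zeros, then $\tau(k)=\cS$.
\end{proposition}

\begin{proof}
Let $u\in\tau(k)^\circ$ and let $w$ be adapted to $u$ and $k$. Put
\[ v(t)=\inf_{\lambda\geq1}\lambda(1+w(t/\lambda)). \]
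Then $v\leq1+w$, $v$ is non-decreasing, and $v(t)/t=\min_{0<s\leq t}(1+w(s))/s$ is non-increasing. So $v$ is subadditive. As $w(t)=o(t)$, we have $v(R)=1+w(R)$ for some arbitrarily large $R$.

Let $\mathcal A$ be the Beurling algebra on $\R^d$ with the non-quasianalytic weight $e^{v(2|x|)}$. It is regular with Gelfand space $\R^d$ \cite{Beurling,Domar}. Hence every $\varphi\in\mathcal A$ with compactly supported Fourier transform equals $k*\psi$ for some $\psi\in\mathcal A$. For the above $R$,
\[ e^{w(R)}\int_{|x|>R/2}|\psi|\leq\int_{|x|>R/2}|\psi(x)|e^{v(2|x|)}dx\to0. \]
By \cite[Theorem 4.2]{Komatsu} there is $\varphi\neq0$ with compactly supported Fourier transform and $|\varphi|\leq Ce^{-2w(2\cdot)}$. Lemma \ref{l:truncation} now gives $\int e^{i\xi\cdot x}\varphi(x)u(-x)dx=0$ for all $\xi\in\R^d$. As $\varphi$ is real analytic, $u=0$.
\end{proof}

\subsection{The counterexample}

The next result completes the proof of Theorem \ref{t:Wiener}. Its building blocks are a kernel of Hirschman-Widder type \cite{HW} and an entire function of the kind used in the one-dimensional Banach algebra counterexamples \cite{Nyman,Vretblad}. We couple them through an evolution equation in a second variable.

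\begin{proposition}
Let $d\geq2$ and assume \eqref{eq:regular}. There are $k\in\cS$ and $u\in\cG\setminus\{0\}$ such that $\widehat k$ has no zeros in $\R^d$ and $k*u=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:regular}, $A$ is quasianalytic and $a_p\geq a_1p$. By $(M.2)$,
\[ a_{2p}^{2p}\leq A_{4p}/A_{2p}\leq C_0^2H^{6p}A_p^2\leq C_0^2H^{6p}a_p^{2p}, \]
so $a_p$ grows at most polynomially. Put $y_m=\lfloor\log_2m\rfloor$. Since $h_{y_m}=o(h_m)$, there is a non-decreasing sequence $\lambda_m\to\infty$ with
\begin{equation}\label{eq:lambda}
1\leq\lambda_m\leq m^{1/4},\qquad\lambda_m^3h_{y_m}=o(h_m).
\end{equation}
Set $b_p=a_p/\lambda_p$ and $c_p=a_p\lambda_p$. As $b_p\geq a_1p^{3/4}$, the following products converge:
\[ \mu(z)=\prod_{p\geq1}\frac{e^{iz/b_p}}{1+iz/b_p},\qquad g(z)=\prod_{p\geq1}\Big(1-\frac{iz}{c_p}\Big)e^{iz/c_p}. \]
In the estimates below $q>0$ is arbitrary and $x\in\R$.

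\emph{Step 1: the function $\mu$.} At $z=x-iy$ with $y\geq0$, the $p$-th factor of $\mu$ has modulus at most $\exp(\min(y/b_p,y^2/b_p^2))/|1+ix/(2b_p)|$, as one sees by treating $b_p<y$ and $b_p\geq y$ separately. Because $\lambda_p\to\infty$,
\[ \prod_p\Big|1+\frac{ix}{2b_p}\Big|\geq\sup_n\frac{\lambda_1\cdots\lambda_n|x|^n}{2^nA_n}\geq C_q^{-1}e^{\omega(qx)}. \]
For $y=y_m$ with $m\geq2$, splitting the sum at $p=y$ and $p=m$ gives
\[ \sum_p\min\Big(\frac y{b_p},\frac{y^2}{b_p^2}\Big)\leq y\lambda_mh_y+Cy\lambda_m^2+Cy^2m^{-1/2}\leq Cy\lambda_m^2h_y. \]
Therefore
\begin{equation}\label{eq:mu}
|\mu(x-iy)|\leq C_q\exp\big(Cy_m\lambda_m^2h_{y_m}-\omega(qx)\big),\qquad0\leq y\leq y_m.
\end{equation}
On $\R$, both $\mu$ and $(1+ix/b_1)\mu$ are products of positive definite functions. Thus $\widehat\mu\geq0$ and $\widehat\mu-\widehat\mu'/b_1\geq0$, so $e^{-b_1\xi}\widehat\mu(\xi)$ is non-increasing. A zero of $\widehat\mu$ would make it vanish on a half-line, contrary to Lemma \ref{l:moments}$(i)$. Hence $\widehat\mu>0$ on $\R$.

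\emph{Step 2: the function $g$.} Let $t>0$ and let $n$ be the number of $p$ with $a_p\leq t$. Then $n\leq\sum_{p\leq n}\log(et/a_p)\leq\omega(et)$, and $t/a_p\leq(n+1)/p$ for $p>n$. Hence
\[ \sum_p\log|1+it/a_p|\leq\omega(et)+n+1\leq2\omega(et)+1. \]
As $\lambda_p\to\infty$, this and \eqref{eq:omega} give $|g(x)|\leq C_qe^{\omega(qx)}$. Comparing factors we see that $|g(x+iY)|\leq|g(x)|\,g(iY)$ for $Y\geq0$. Since $\log(1+s)-s\leq-s/4$ for $s\geq1$, we get
\begin{equation}\label{eq:g}
|g(x+iY)|\leq C_q\exp\Big(\omega(qx)-\frac Y4\sum_{c_p\leq Y}\frac1{c_p}\Big),\qquad Y\geq0.
\end{equation}

\emph{Step 3: iterated convolutions.} Put $g_0=g$ and $g_{n+1}(z)=\int_\R\mu(t)g_n(z-t)dt$ for $\im z\geq0$. The function $\Theta(t)=\sum_p|t|^p/A_p$ is submultiplicative, because $A_p/p!$ is log-convex. It satisfies $e^{\omega(t)}\leq\Theta(t)\leq2e^{\omega(2t)}$. By induction, each $g_n$ is holomorphic in the upper half-plane, and continuous and $O(\Theta(q\re z))$ in its closure. Cauchy's theorem and \eqref{eq:mu} give
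\[ g_{n+1}(z)=\int_\R\mu(t-iy)g_n(z-t+iy)dt,\qquad y\geq0. \]
For large $n$, let $m$ be the largest index with $c_m\leq n$, and apply this identity $n$ times with $y=y_m$. By \eqref{eq:mu}, \eqref{eq:g} with $Y=ny_m$, and the submultiplicativity of $\Theta$,
\[ |g_n(x)|\leq C_q^{n+1}\,\Theta(qx)\exp\Big(-ny_m\Big(\frac{h_m}{4\lambda_m}-C\lambda_m^2h_{y_m}\Big)\Big). \]
The inner bracket tends to infinity by \eqref{eq:lambda}. Moreover, $\log n=O(y_m)$, because $n<c_{m+1}$ and $c_p$ grows at most polynomially. Since $\log A_n=O(n\log n)$, we conclude that
\begin{equation}\label{eq:gn}
|g_n(x)|\leq C_q\,\Theta(qx)\,q^n/A_n,\qquad n\in\N.
\end{equation}

\emph{Step 4: the solution and the kernel.} Define
\[ u(x_1,\dots,x_d)=\sum_{n\geq0}\frac{x_2^n}{n!}\,g_n(x_1). \]
By \eqref{eq:gn}, $u$ and $\partial_2u$ are continuous and $O(\Theta(qx_1)\Theta(qx_2))$ for every $q>0$. So they lie in $\cG$. We have $u(0)=1$ and $\partial_2u=\mu*_1u$, where $*_1$ is convolution in the first variable.

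There is $\phi\in\cS$ with $\widehat\phi>0$ on $\R^d$. Indeed, take $\chi\in\cS\setminus\{0\}$, let $\psi\in\cS$ be given by $\widehat\psi=|\widehat\chi|^2$, and put $\phi=\sum_n\varepsilon_ne_{\xi_n}\psi$. Here $(\xi_n)$ is dense in $\R^d$ and the $\varepsilon_n>0$ are so small that the series converges in $\cS$. (In the Roumieu case all $e_\xi\psi$ lie in one step of the inductive limit.) Now $k=\partial_2\phi-\mu*_1\phi$ belongs to $\cS$, and
\[ k*u=\phi*(\partial_2u-\mu*_1u)=0. \]
By Step 1, $\widehat k(\xi)=(i\xi_2-\widehat\mu(\xi_1))\widehat\phi(\xi)$ has no zeros in $\R^d$.
\end{proof}

\section{Translation-modulation invariant Banach spaces and their convolutors}\label{sec:TMIB}

We close with two applications in the setting of \cite{Neyt}, and assume as there that $\cS^{(M)}_{(A)}\neq\{0\}$. A TMIB of class $[M]-[A]$ is a Banach space $E$ with continuous dense inclusions $\cS\hookrightarrow E\hookrightarrow\cS'$, on which translation by $x$ and modulation by $\xi$ act with norms $O(e^{\omega_A(qx)})$ and $O(e^{\omega_M(q\xi)})$ for some $q>0$ (for every $q>0$).

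If $\tau(k)=\cS$, the translates of $k$ are total in every such $E$; for spaces of tempered distributions see \cite{FG}. On the line we obtain an exact criterion for each individual space.

\begin{theorem}
Let $d=1$, let $A$ be quasianalytic, and let $E$ be a TMIB of class $[M]-[A]$. The translates of $k\in\cS\setminus\{0\}$ span a dense subspace of $E$ if and only if $\widehat k(\lambda)\neq0$ for every $\lambda\in\Sigma$ with $e_{-\lambda}\in E'$.
\end{theorem}

\begin{proof}
If $\widehat k(\lambda)=0$, then $e_{-\lambda}$ annihilates the translates of $k$. So the condition is necessary. Conversely, suppose that $f\in E'\setminus\{0\}$ annihilates the translates of $k$, and put
\[ I=\{\varphi\in\cS:\langle f,\varphi(\cdot-x)\rangle=0\text{ for all }x\in\R\}. \]
Then $k\in I\neq\cS$. By Theorem \ref{t:main}$(b)$ there is $\lambda\in\Sigma$ with $m_I(\lambda)\geq1$, and in particular $\widehat k(\lambda)=0$. Choose $g\in I$ such that $\widehat g$ has order exactly $m_I(\lambda)$ at $\lambda$, and set
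\[ \varphi(x)=\int_0^\infty e^{i\lambda t}g(x-t)dt=-\int_{-\infty}^0e^{i\lambda t}g(x-t)dt. \]
We differentiate under the first integral for $x\leq0$ and under the second for $x\geq0$. In both cases $|x|,|t|\leq|x-t|$, so \eqref{eq:omega} and $e_\lambda\in\cG$ give $\varphi\in\cS$. Since $\varphi'-i\lambda\varphi=g$, the order of $\widehat\varphi$ at $\lambda$ is $m_I(\lambda)-1$, and $\varphi\notin I$. Thus $v(x)=\langle f,\varphi(\cdot-x)\rangle$ is a non-zero solution of $v'=-i\lambda v$. It belongs to $E'$, because $E'*\cS\subseteq E'$ \cite[Proposition 5.4]{Neyt}. Hence $e_{-\lambda}\in E'$.
\end{proof}

Finally, let $\dot E'$ be the closure of $\cS$ in $E'$. For $F=E'$ or $F=\dot E'$, the convolutor space $\mathcal O_C'(\cS,F)$ consists of all $f\in\cS'$ with $f*\cS\subseteq F$. If $E$ is a weighted $L^1$-space, these are the weighted spaces of bounded ultradistributions and of ultradistributions vanishing at infinity.

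\begin{theorem}
Let $E$ be a TMIB of class $[M]-[A]$ and let $k\in\cS$. Assume one of the following:
\begin{itemize}
\item[$(i)$] $\widehat k$ has no zeros in $\Sigma$, and either $d=1$, or $A$ is non-quasianalytic, or $\Sigma=\C^d$;
\item[$(ii)$] $\cS=\cS^{\{M\}}_{\{p!\}}(\R^d)$, $k\neq0$, and the zero set of $\widehat k$ does not reach the real space.
\end{itemize}
If $f\in\mathcal O_C'(\cS,E')$ and $f*k\in\dot E'$, then $f\in\mathcal O_C'(\cS,\dot E')$. If in addition $M$ satisfies $(M.2)$, then $f=\sum_{\alpha\in\N^d}\partial^\alpha f_\alpha$ for certain $f_\alpha\in\dot E'$ such that
\[ \sup_{\alpha\in\N^d}\ell^{|\alpha|}M_{|\alpha|}\|f_\alpha\|_{E'}<\infty \]
for some $\ell>0$ (for every $\ell>0$).
\end{theorem}

\begin{proof}
The map $\cS\to E'$, $\varphi\mapsto f*\varphi$, is continuous by the closed graph theorem. So $\{\varphi\in\cS:f*\varphi\in\dot E'\}$ is a closed translation invariant subspace containing $k$. It equals $\cS$ by Theorem \ref{t:Wiener} or Theorem \ref{t:main}$(c)$. The representation of $f$ is then given by \cite[Theorem 7.5]{Neyt}, whose hypothesis on modulations follows from $(M.2)$.
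\end{proof}

\begin{thebibliography}{99}

\bibitem{Beurling} A.~Beurling, \emph{Sur les int\'egrales de Fourier absolument convergentes et leur application \`a une transformation fonctionnelle}, Neuvi\`eme Congr\`es des Math\'ematiciens Scandinaves, Helsingfors, 1938, 345--366.

\bibitem{Borichev} A.~A.~Borichev, \emph{Completeness of systems of translates and uniqueness theorems for asymptotically holomorphic functions}, in: Progress in Approximation Theory, Springer, New York, 1992.

\bibitem{CJS} F.~Colombini, E.~Jannelli, S.~Spagnolo, \emph{Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with coefficients depending on time}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{10} (1983), 291--312.

\bibitem{DPPV} P.~Dimovski, S.~Pilipovi\'c, B.~Prangoski, J.~Vindas, \emph{Translation-modulation invariant Banach spaces of ultradistributions}, J. Fourier Anal. Appl. \textbf{25} (2019), 819--841.

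\bibitem{Domar} Y.~Domar, \emph{Harmonic analysis based on certain commutative Banach algebras}, Acta Math. \textbf{96} (1956), 1--66.

\bibitem{FG} H.~G.~Feichtinger, A.~Gumber, \emph{Completeness of sets of shifts in invariant Banach spaces of tempered distributions via Tauberian conditions}, arXiv:2012.11127.

\bibitem{GG} M.~Ghisi, M.~Gobbino, \emph{Higher order Glaeser inequalities and optimal regularity of roots of real functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013), 1001--1021.

\bibitem{Gilbert} J.~E.~Gilbert, \emph{On the ideal structure of some algebras of analytic functions}, Pacific J. Math. \textbf{35} (1970), no.~3.

\bibitem{HW} I.~I.~Hirschman, D.~V.~Widder, \emph{The convolution transform}, Princeton University Press, Princeton, 1955.

\bibitem{Hormander} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, Amsterdam, 1990.

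\bibitem{Kaneko} A.~Kaneko, \emph{Liouville type theorem for solutions of linear partial differential equations with constant coefficients}, Ann. Polon. Math. \textbf{74} (2000), 143--159.

\bibitem{KT} J.~J.~Kelleher, B.~A.~Taylor, \emph{Closed ideals in locally convex algebras of analytic functions}, J. Reine Angew. Math. \textbf{255} (1972), 190--209.

\bibitem{Komatsu} H.~Komatsu, \emph{Ultradistributions I. Structure theorems and a characterization}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{20} (1973), 25--105.

\bibitem{Korenblum} B.~I.~Korenblum, \emph{A generalization of Wiener's Tauberian theorem and harmonic analysis of rapidly increasing functions}, Trudy Moskov. Mat. Obshch. \textbf{7} (1958), 121--148.

\bibitem{Langenbruch} M.~Langenbruch, \emph{Convolution and multiplication operators on Fourier hyperfunctions}, Integral Transforms Spec. Funct. \textbf{17} (2006).

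\bibitem{Malgrange} B.~Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1955/56), 271--355.

\bibitem{Metzger1} J.~J.~Metzger, \emph{Principal local ideals in weighted spaces of entire functions}, Trans. Amer. Math. Soc. \textbf{165} (1972), 149--158.

\bibitem{Metzger2} J.~J.~Metzger, \emph{Local ideals in a topological algebra of entire functions characterized by a non-radial rate of growth}, Pacific J. Math. \textbf{51} (1974), 251--256.

\bibitem{Neyt} L.~Neyt, \emph{Convolutors of translation-modulation invariant Banach spaces of ultradistributions}, arXiv:2106.01244.

\bibitem{Nyman} B.~Nyman, \emph{On the one-dimensional translation group and semi-group in certain function spaces}, Thesis, Uppsala, 1950.

\bibitem{Okada} Y.~Okada, \emph{Solvability of convolution operators}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 167--190.

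\bibitem{PS1} S.~Pilipovi\'c, B.~Stankovi\'c, \emph{Wiener Tauberian theorems for ultradistributions}, Rend. Sem. Mat. Univ. Padova \textbf{92} (1994), 209--220.

\bibitem{PS2} S.~Pilipovi\'c, B.~Stankovi\'c, \emph{Wiener-type Tauberian theorems for Fourier hyperfunctions}, Z. Anal. Anwend. \textbf{21} (2002), 1027--1042.

\bibitem{Schwartz} L.~Schwartz, \emph{Th\'eorie g\'en\'erale des fonctions moyenne-p\'eriodiques}, Ann. of Math. (2) \textbf{48} (1947), 857--929.

\bibitem{Skoda} H.~Skoda, \emph{Solution \`a croissance du second probl\`eme de Cousin dans $\C^n$}, Ann. Inst. Fourier \textbf{21} (1971), 11--23.

\bibitem{Vretblad} A.~Vretblad, \emph{Spectral analysis in weighted $L^1$ spaces on $\R$}, Ark. Mat. \textbf{11} (1973), 109--138.

\bibitem{Wiener} N.~Wiener, \emph{Tauberian theorems}, Ann. of Math. (2) \textbf{33} (1932), 1--100.

\end{thebibliography}

\end{document}
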